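# Categorification of all quasi-split iquantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Brundan, Wang and Webster that 2-iquantum groups are non-degenerate for all symmetrizable Cartan matrices and all parameters. Their definition needs a parity condition which excludes the split types B, C and F₄. We remove this condition by constructing non-degenerate 2-iquantum groups in characteristic 2. As a result, every quasi-split iquantum group of finite rank is categorified.

## 1. Introduction

Khovanov and Lauda [KL3] and Rouquier [Rou] attached a graded 2-category to each symmetrizable Kac–Moody algebra. It categorifies the modified quantum group once it is known to be *non-degenerate*, meaning that its diagrammatic spanning sets are bases. Webster [Web2] established this in all types. For iquantum groups, the first categorifications were found in type AIII [BSWW] and in split rank one [BWW1, BWW2]. Brundan, Wang and Webster [BWW] then defined *2-iquantum groups* $\mathfrak U^\imath$ for quasi-split Satake diagrams. They showed that $\mathfrak U^\imath$ categorifies the integral form $\dot{\mathrm U}^\imath_{\mathbb Z}$ whenever it is non-degenerate.

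Their theorem has two restrictions. First, non-degeneracy is proved only for symmetric Cartan matrices with parameters $Q_{i,j}(x,y)=t_{i,j}(x-y)^{-a_{i,j}}$. The general case is [BWW, Conj. 5.11], and it is still treated as conjectural in the recent papers [BS, BSW]. Second, $\mathfrak U^\imath$ is defined only if $a_{i,j}\equiv a_{j,i}\pmod 2$ for all nodes $i,j$ fixed by the diagram involution [BWW, Rem. 3.4].

We remove both restrictions.

- **Theorem 5.7**: The 2-iquantum group $\mathfrak U^\imath$ is non-degenerate for every Cartan matrix and every choice of parameters for which it is defined.
- **Theorem 6.1**: Consequently, the categorification theorem of [BWW] holds unconditionally. This includes the split type G₂.
- **Theorem 6.2**: Over any field of characteristic 2, every quasi-split iquantum group of finite rank is categorified by a non-degenerate 2-category $\mathfrak V^\imath$, introduced in Definition 3.1. There is no parity condition, so the split types B, C and F₄ are included.

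The main tool is a gluing construction. Fix one orbit of the involution, and regard strings of all other colors as inert "red" strings which never close up. The resulting module does not detect whether the Cartan matrix is symmetric, so its basis theorem can be deduced from a symmetric 2-iquantum group. The modules for the different orbits embed in a common space of rational functions. We show that their intersection is a representation of the whole 2-category.

The symmetric case (Section 4) is a deformation of the proof of [BWW, Th. 5.10], and it relies on the embedding constructed in that paper. Red strings are borrowed from Webster's tensor product algebras [Web1]. Decomposing a module according to its supports is familiar from Soergel bimodules [Soe]. A different approach, by rewriting, has been carried out for simply-laced 2-quantum groups [Dup] and for the nil-Brauer category [BS].

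When the parity condition fails, we obtain a categorification only in characteristic 2. We do not address the comparison of the iorthodox and icanonical bases.

*Conventions.* Rings are commutative. Diagrams are read from bottom to top, and $x_p$ is the dot on the $p$th string from the left. Rational functions of $u$ are expanded in powers of $u^{-1}$. Gradings are ignored until Section 6, except in the proof of Proposition 4.1.

## 2. Reminders about 2-iquantum groups

### 2.1. Parameters

We follow [BWW, §§2.1, 3.1, 3.2]. Let $(a_{i,j})_{i,j\in I}$ be a symmetrizable Cartan matrix and put $m_{i,j}:=-a_{i,j}$. Fix a weight lattice $X$, simple roots $\alpha_i$, linearly independent simple coroots $h_i$, and a compatible involution $\tau$. An *orbit* is a $\tau$-orbit in $I$. Write $I=I_1\sqcup I_0\sqcup I_{-1}$, where $I_0$ is the fixed set and $I_{-1}=\tau I_1$. Fix integers $\varsigma_i$ with $\varsigma_i+\varsigma_{\tau i}=m_{i,\tau i}$, non-negative when $i\ne\tau i$.

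For $\lambda\in X^\imath:=X/\operatorname{im}(1+\tau)$ with lift $\hat\lambda$, put $\lambda_i:=(h_i-h_{\tau i})(\hat\lambda)$. For $i\in I_0$, let $\mathsf p_i(\lambda)\in\{0,1\}$ be the parity of $h_i(\hat\lambda)$.

Let $\Bbbk$ be a ring, in which 2 is invertible if some $a_{i,\tau i}\neq0$. For $i\ne j$ we are given $Q_{i,j}(x,y)=Q_{j,i}(y,x)\in\Bbbk[x,y]$, of degree $m_{i,j}$ in $x$ with leading coefficient $t_{i,j}\in\Bbbk^\times$. Put $t_{i,i}=1$. We are also given characters $c_i:X\to\Bbbk^\times$ with $c_i(\alpha_i)=1$, and units $\zeta_i$ with $\zeta_i=-\frac12$ for $i\in I_0$. Set
$$r_{i,j}:=\frac{c_i(\alpha_j)}{t_{i,j}},\qquad \rho_{i,j}:=r_{i,j}r_{j,i}r_{i,\tau j}r_{j,\tau i},\qquad \gamma_i(\lambda):=(-1)^{h_{\tau i}(\hat\lambda)}\frac{c_i(\hat\lambda)}{c_{\tau i}(\hat\lambda)}.$$
The parameters must satisfy
$$Q_{\tau i,\tau j}(x,y)=\rho_{i,j}Q_{i,j}(-x,-y),\tag{2.1}$$
and, for $i\neq\tau i$,
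$$c_{\tau i}(\tau\hat\lambda)=(-1)^{h_i(\hat\lambda)}c_i(\hat\lambda),\qquad r_{\tau i,i}=1,\tag{2.2}$$
$$Q_{\tau i,i}(x,-x)=(-1)^{\varsigma_i+1}\zeta_i\zeta_{\tau i}\,x^{m_{i,\tau i}}.\tag{2.3}$$
By (2.1), $\rho_{i,j}\rho_{\tau i,\tau j}=1$ and $t_{\tau i,\tau j}=(-1)^{m_{i,j}}\rho_{i,j}t_{i,j}$. So, on the simple roots, the first condition in (2.2) says that
$$r_{\tau i,\tau j}\,\rho_{i,j}=r_{i,j}\qquad(i\ne\tau i).\tag{2.4}$$

In [BWW], $\Bbbk$ is $\mathbb N$-graded and each $Q_{i,j}$ is homogeneous. We allow any base change of such parameters, and the results quoted in this section persist under base change. In particular, for a symmetric Cartan matrix we may use polynomials $Q_{i,j}$ of total degree $m_{i,j}$: homogenize them with a new variable, then set that variable to 1.

### 2.2. Generators and relations

The 2-category $\mathfrak U^\imath$ of [BWW, Def. 3.5] has object set $X^\imath$ and generating 1-morphisms $B_i:\lambda\to\lambda-\alpha_i$. Its 2-morphisms are generated by dots, crossings $\psi_{i,j}:B_iB_j\Rightarrow B_jB_i$, cups $\eta_i:\mathbb 1\Rightarrow B_iB_{\tau i}$, caps $\epsilon_i:B_{\tau i}B_i\Rightarrow\mathbb 1$, and *fake bubbles*. The fake bubbles are the coefficients of a polynomial $\Phi_i(u)$ of degree at most $\varsigma_i-\lambda_i$, for each $i\neq\tau i$. Put
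$$\beta_{i,n}:=\epsilon_i(1\otimes x^n)\eta_{\tau i},\qquad \beta_i(u):=\sum_{n\ge0}\beta_{i,n}u^{-n-1},\qquad O_i(u):=\begin{cases}\beta_i(u)+\Phi_i(u)&i\ne\tau i\\ 1-2u\beta_i(u)&i=\tau i.\end{cases}$$

A crossing is *pure* if its two colors lie in the same orbit, and *mixed* otherwise. The relations are as follows. Where we only describe the form of a right-hand side, its exact value plays no role in our arguments.

**(R1)** The zig-zag identities hold. A dot changes sign when it passes over a cup or cap.

**(R2)** $(\psi_{j,i}\otimes1)(1_j\otimes\eta_i)=r_{i,j}^{-1}(1_i\otimes\psi_{\tau i,j})(\eta_i\otimes1_j)$. The companion relation for caps follows from this and (R1).

**(R3)** $\psi_{i,j}x_1-x_2\psi_{i,j}=x_1\psi_{i,j}-\psi_{i,j}x_2=\delta_{i,j}-\delta_{i,\tau j}\,\eta_j\epsilon_j$.

**(R4)** For a mixed crossing, $\psi_{j,i}\psi_{i,j}=Q_{i,j}(x_1,x_2)$. A curl, or a bigon formed by pure crossings, equals a combination of crossingless diagrams with dots and fake bubbles, all colored by the same orbit.

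**(R5)** The difference $\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is zero if the three colors lie in different orbits. If they lie in one orbit, it is a combination of crossingless diagrams as in (R4). For colors $(i,j,k)$ with $k\in\{i,\tau i\}$ and $j\notin\{i,\tau i\}$, it equals
$$\delta_{i,k}\frac{Q_{i,j}(x_1,x_2)-Q_{i,j}(x_3,x_2)}{x_1-x_3}.$$
The remaining cases are obtained from this one by bending a string in the orbit of $i$ [BWW, Rem. 3.6 and App. C].

**(R6)** In a region labelled $\lambda$,
$$O_i(u)=\zeta_i\gamma_i(\lambda)u^{\varsigma_i-\lambda_i}+\text{lower terms},\qquad O_{\tau i}(u)O_i(-u)=-Q_{\tau i,i}(u,-u)\qquad(i\neq\tau i),$$
$$\beta_{i,0}=\mathsf p_i(\lambda),\qquad O_i(u)O_i(-u)=1\qquad(i=\tau i).$$
The series to the left and right of a string of color $j$ with dot $x$ are related by
$$O_i^{L}(u)=O_i^R(u)\,\phi_{i,j}(u,x),\qquad \phi_{i,j}(u,x):=\gamma_i(\alpha_j)^{-1}\frac{R_{i,\tau j}(u,-x)}{R_{i,j}(u,x)},\tag{2.5}$$
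where $R_{i,j}:=Q_{i,j}/t_{i,j}$ for $i\ne j$ and $R_{i,i}(u,x):=(u-x)^{-2}$.

For $i=\tau i$, the formulas in [BWW] for (R4) and (R5) contain a formal term $-\frac1{2u}$. It is always multiplied by some $(u\pm x)^{-1}$ before the $u^{-1}$-coefficient is taken, so it contributes nothing. Thus (R1)–(R5) involve no division by 2.

### 2.3. Non-degeneracy

Let $\Lambda$ be the polynomial algebra over $\Bbbk$ on the non-leading coefficients of $O_i(u)$ for $i\in I_1$, and on the $\beta_{i,n}$ for $i\in I_0$ and $n$ odd. It acts on 2-morphisms by placing bubbles in the rightmost region.

A *matching* $M$ of a word $\boldsymbol i=i_1\cdots i_n$ is a partition of its positions into *arcs* $(p,p')$ with $p<p'$ and $i_p=\tau i_{p'}$. Fix a diagram $D_M:\mathbb 1_\lambda\Rightarrow B_{\boldsymbol i}\mathbb 1_\lambda$ for $M$ which consists of cups followed by crossings and is *reduced*: no string crosses itself, and no two strings cross twice. A *standard monomial* is some $D_M$ with any number of dots at the left endpoint of each arc.

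**Lemma 2.1** ([BWW, Lem. 5.9]). *The standard monomials span $\operatorname{Hom}(\mathbb 1_\lambda,B_{\boldsymbol i}\mathbb 1_\lambda)$ over $\Lambda$.*

We will reuse the straightening algorithm behind this lemma. Up to units and terms with fewer pure crossings, (R1)–(R3) and (R5) allow isotopies, dot slides and braid moves. These moves connect any two reduced diagrams with the same matching. In any other diagram they produce an empty curl, an empty bigon or an isolated circle. The first two are removed by (R4), and circles are moved to the right by (R6).

**Definition 2.2** (Non-degeneracy). The 2-category is *non-degenerate* if the standard monomials are $\Lambda$-linearly independent for all $\lambda$ and $\boldsymbol i$.

This is equivalent to [BWW, Def. 5.8]. Indeed, bending strings reduces every 2-morphism space to one of the above form, and different choices of reduced diagrams and dot positions are related by triangular matrices with unit diagonal. Non-degeneracy is preserved by base change.

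### 2.4. The embedding

Let $\mathfrak U$ be the 2-quantum group with parameters $Q_{i,j}$ and generators $E_i,F_i$. Let $C_i(u)=1+\sum_{n\geq1}C_{i,n}u^{-n}$ be its normalized clockwise bubble series. Form $\underline{\mathfrak U}$ by inverting two kinds of 2-morphism:

- $x+y$, where $x,y$ are dots on upward strings of colors $i$ and $\tau i$;
- $Q_{i,\tau i}(x,-y)$, where $x,y$ are dots on adjacent, oppositely oriented strings of color $i\neq\tau i$.

**Theorem 2.3** ([BWW, Ths. 5.6 and 4.1, Lem. B.4]).

1. *The algebra $\operatorname{End}_{\mathfrak U}(\mathbb 1_{\hat\lambda})$ is the polynomial algebra on the $C_{i,n}$. Each 2-morphism space of $\mathfrak U$ is free over it. A basis is given by one oriented reduced diagram for each matching, with any number of dots at one point of each string.*
2. *There is a linear functor $\Xi^\imath:\mathfrak U^\imath\mathbb 1_\lambda\to\operatorname{Add}(\underline{\mathfrak U}\mathbb 1_{\hat\lambda})$ replacing each $B_i$ by $F_i\oplus E_{\tau i}$ and each dot by $\operatorname{diag}(x,-x)$. A cup or crossing goes to the sum of its orientations, each multiplied by a unit and possibly decorated with invertible "internal bubbles". For crossings there may also be crossingless terms. The series $O_i(u)$, divided by its leading term, goes to $C_i(u)/C_{\tau i}(-u)$.*

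An internal bubble is an endomorphism of a single string, built from dots, bubbles and the inverses just adjoined.

## 3. New 2-categories in characteristic two

The parity condition comes from (2.1), and it disappears when $-1=1$. However, (R6) says too little about the $\beta_{i,n}$ when $2=0$. In this section we divide those relations by the appropriate powers of 2.

**Definition 3.1** (Divided 2-iquantum groups). Let $\Bbbk$ be any ring. Take parameters satisfying (2.1) and (2.2), with all $r_{i,j}=1$, all $c_i$ taking values $\pm1$, and $Q_{i,\tau i}=(x-y)^{m_{i,\tau i}}$ for $i\in I_1$. The 2-category $\mathfrak V^\imath$ has the same objects and generators as $\mathfrak U^\imath$. It is subject to (R1)–(R5) and the following replacement for (R6).

For $i\ne\tau i$, impose (2.5). For $i\in I_1$, impose
$$O_i(u)=\gamma_i(\lambda)u^{\varsigma_i-\lambda_i}+\text{lower terms},\qquad O_{\tau i}(u)=-Q_{\tau i,i}(u,-u)\,O_i(-u)^{-1}.$$
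For $i\in I_0$, impose $\beta_{i,0}=\mathsf p_i(\lambda)$ and
$$\beta_{i,n}=\sum_{a+b=n}(-1)^b\beta_{i,a}\beta_{i,b}\quad(n\text{ even}),\qquad \beta_i^L(u)=\beta_i^R(u)\phi_{i,j}(u,x)+\frac{1-\phi_{i,j}(u,x)}{2u}.\tag{3.1}$$

The last fraction makes sense over any ring. For $j\neq i$ we have $\phi_{i,j}=Q_{i,j}(-u,x)/Q_{i,j}(u,x)$, and the fraction stands for $Q^{\rm odd}_{i,j}/(uQ_{i,j})$, where $Q^{\rm odd}_{i,j}$ is the part of $Q_{i,j}(u,x)$ that is odd in $u$. For $j=i$ it stands for $2x/(u+x)^2$.

**Example 3.2** (Characteristic two). Let $\Bbbk$ be a field of characteristic 2, and take any Cartan matrix and any $\tau$. Put $c_i=1$ and $Q_{i,\tau i}=(x+y)^{m_{i,\tau i}}$ for $i\ne\tau i$. For $i,j$ in different orbits, take any homogeneous $Q_{i,j}=Q_{\tau i,\tau j}$ with $t_{i,j}=1$. For instance, take $x^{m_{i,j}}+y^{m_{j,i}}$ if $m_{i,j}>0$, and $1$ otherwise. Then $\mathfrak V^\imath$ is defined, and it is graded by the same degrees as in [BWW]. The relations (3.1) become
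$$\beta_{i,2n}=\beta_{i,n}^2,\qquad \beta_i^L(u)=\beta_i^R(u)+\frac{\partial_uQ_{i,j}(u,x)}{Q_{i,j}(u,x)},$$
with the last term omitted when $j=i$.

**Lemma 3.3.** *Lemma 2.1 holds for $\mathfrak V^\imath$. If 2 is invertible, then $\mathfrak V^\imath$ is a 2-iquantum group $\mathfrak U^\imath$. If 2 is a non-zero-divisor and $\mathfrak V^\imath$ is non-degenerate over $\Bbbk[\frac12]$, then it is non-degenerate over $\Bbbk$.*

*Proof.* For even $n>0$, the first relation in (3.1) expresses $(1-2\beta_{i,0})\beta_{i,n}=\pm\beta_{i,n}$ in terms of lower bubbles. So every bubble is a polynomial in the generators of $\Lambda$. Bubbles can also be moved across strings, so the straightening algorithm applies.

If 2 is invertible, take $\zeta_i=1$ for $i\in I_1$ and define $\zeta_{\tau i}$ by (2.3). Substituting $O_i=1-2u\beta_i$ turns (R6) for $i\in I_0$ into (3.1). The last assertion holds because $\Lambda$ embeds in $\Lambda[\frac12]$. ∎

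## 4. Symmetric Cartan matrices

We first extend [BWW, Th. 5.10] by deforming the parameters.

**Proposition 4.1.** *Suppose that $I$ is finite and the Cartan matrix is symmetric. Suppose also that $Q_{i,j}$ has total degree $m_{i,j}$ and $t_{j,i}=(-1)^{m_{i,j}}t_{i,j}$ for all $i\ne j$. Then $\mathfrak U^\imath$ is non-degenerate.*

*Proof.* **Step 1: a family of parameters.** Choose $\hbar_i\in\Bbbk$ with $\hbar_i+\hbar_{\tau i}=1$, taking $\hbar_i=\frac12$ whenever $a_{i,\tau i}\ne0$. Put
$$Q^0_{i,j}:=t_{i,j}(x-y-\hbar_i+\hbar_j)^{m_{i,j}},\qquad Q^s_{i,j}:=Q^0_{i,j}+s(Q_{i,j}-Q^0_{i,j}).$$
These polynomials have the same leading coefficients $t_{i,j}$, and they satisfy (2.1). For $i\in I_1$ we have $Q^s_{\tau i,i}(x,-x)=\kappa_i(s)x^{m_{i,\tau i}}$, where $\kappa_i(0)$ and $\kappa_i(1)$ are units.

So $Q^s$ defines a 2-iquantum group over $R:=\Bbbk[s][\kappa_i(s)^{-1}:i\in I_1]$. Here we keep the $c_i$ and the $\zeta_i$ for $i\in I_1$, and define $\zeta_{\tau i}$ by (2.3). Setting $s=1$ recovers $\mathfrak U^\imath$, so it suffices to prove non-degeneracy over $R$. Note that $R\subseteq\Bbbk[\![s]\!]$.

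**Step 2: a completion.** Let $\mathfrak U$ be the 2-quantum group over $\Bbbk[s]$ with parameters $Q^s$. As in the proof of [BWW, Th. 5.10], replace each dot $x$ of color $i$ by $x+\hbar_i$, fixing cups, caps and crossings. This identifies $\mathfrak U$ with the 2-quantum group whose parameters are
$$Q^s_{i,j}(x+\hbar_i,y+\hbar_j)=t_{i,j}(x-y)^{m_{i,j}}+s\cdot(\text{a polynomial of degree}\le m_{i,j}).$$
Use the basis of Theorem 2.3(1) for the latter, with dots of degree 2. Fix an integer $e>0$ with $e\geq 2m_{i,j}$ for all $i,j$. Give $s^kb$ the *order* $ek+\deg b$, for each basis element $b$.

The filtration by order is compatible with both compositions. To see this, replace the coefficients of the perturbation by indeterminates of degrees between $0$ and $e$, so that the 2-category becomes graded. Its structure constants are then homogeneous, and each indeterminate specializes to a multiple of $s$.

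Each 2-morphism space has only finitely many basis elements below any given degree. Completing therefore gives a 2-category $\widehat{\mathfrak U}$ whose 2-morphism spaces are $\prod_b\Bbbk[\![s]\!]\,b$.

The 2-morphisms inverted in $\underline{\mathfrak U}$ become $1+x+y$ and $t_{i,\tau i}(1+x+y)^{m_{i,\tau i}}+s(\cdots)$. Each is a unit plus terms of positive order, hence is invertible in $\widehat{\mathfrak U}$. So we may regard $\Xi^\imath$ as taking values in $\operatorname{Add}(\widehat{\mathfrak U}\mathbb 1_{\hat\lambda})$.

**Step 3: leading terms.** Suppose that $\sum_Mg_MD_M=0$, where each $g_M$ is a polynomial over $\Lambda$ in the dots at the left endpoints. Among the $M$ with $g_M\ne0$, choose one with the most crossings. Apply $\Xi^\imath$, and project to the summand having $F$ at the left endpoints of $M$ and $E$ at the right endpoints.

Work modulo the closed span of the basis elements with fewer crossings than $D_M$. By Theorem 2.3(2), the term $g_{M'}D_{M'}$ contributes only to the basis elements with matching $M'$. The coefficient of the oriented version of $D_M$ is the image of $g_M$ multiplied by a unit in the completed ring of dots and bubbles. Hence the image of $g_M$ is zero.

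However, the $u^{-n}$-coefficient of $C_i(u)/C_{\tau i}(-u)$ is $C_{i,n}-(-1)^nC_{\tau i,n}$ plus a polynomial in bubbles of lower degree. Take these coefficients for $i\in I_1$, and for $i\in I_0$ with $n$ odd. They form part of a system of polynomial generators, since 2 is invertible when $I_0\neq\varnothing$. So $g_M=0$, a contradiction. ∎

## 5. Non-degeneracy in general

In this section, $\mathfrak C$ is either $\mathfrak U^\imath$ with arbitrary parameters, or $\mathfrak V^\imath$ as in Example 3.2. In the second case, (R6) means its replacement from Definition 3.1. We allow all weights $\lambda$ for the rightmost region and omit $\lambda$ from the notation.

### 5.1. Red strings

Fix an orbit $o$. Strings and bubbles with colors in $o$ are *black*, and all others are *red*. A *black crossing* is a crossing of two black strings. Call a diagram $\mathbb 1_\lambda\Rightarrow B_{\boldsymbol i}\mathbb 1_\lambda$ *admissible* if:

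- it has no red fake bubbles and no closed red strings;
- no red string crosses itself;
- two red strings whose colors lie in the same orbit cross at most once.

Write $\Lambda=\Lambda_{\rm black}\otimes_\Bbbk\Lambda_{\rm red}$. Let $V^o_{\boldsymbol i}$ be the $\Lambda_{\rm red}$-module generated by the admissible diagrams, up to the interchange law, subject to all instances of (R1)–(R6) in admissible diagrams, with one change. In (R3) and (R5), we omit the terms in which a pure crossing of red strings has been removed.

Black bubbles on the right make $V^o_{\boldsymbol i}$ a $\Lambda$-module. The relations preserve the matching $N$ of the red endpoints, so $V^o_{\boldsymbol i}=\bigoplus_NV^o_{\boldsymbol i,N}$.

**Lemma 5.1.** *The standard monomials form a $\Lambda$-basis of $V^o_{\boldsymbol i}$. An admissible diagram with at most $k$ black crossings is a combination of standard monomials with at most $k$ black crossings.*

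*Proof.* The straightening algorithm stays within admissible diagrams, because every curl it meets is black and every bigon is black or mixed. This gives the spanning statements. To prove independence, we fix $N$ and map $V^o_{\boldsymbol i,N}$ to a 2-iquantum group of symmetric type, in which each red arc has its own orbit.

**Step 1: the polynomials.** Work over $\Bbbk[y_a:a\in N]$. Let $I':=o\sqcup\{a,\bar a:a\in N\}$, with $\tau a=\bar a$. Define $\pi:I'\to I$ to be the identity on $o$, with $\pi a=i_p$ and $\pi\bar a=i_{p'}$ for $a=(p,p')$. Put $y_{\bar a}:=-y_a$.

Keep the polynomials within $o$. For $i\in o$ and distinct new colors $k,l$, set
$$Q'_{i,k}(x,z):=Q_{i,\pi k}(x,y_k)+t_{i,\pi k}(-z)^{m_{i,\pi k}},$$
omitting the last term if $m_{i,\pi k}=0$, and
$$Q'_{k,l}(z,z'):=\begin{cases}Q_{\pi k,\pi l}(y_k,y_l)+\theta_{k,l}(z-z')&\text{if }\pi k,\pi l\text{ lie in different orbits}\\1&\text{otherwise.}\end{cases}$$
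Here the $\theta_{k,l}$ are units with $\theta_{l,k}=-\theta_{k,l}$ and $\theta_{\tau k,\tau l}=-\rho_{\pi k,\pi l}\theta_{k,l}$. They exist because $\tau$ fixes no pair $\{k,l\}$ of this kind.

The degrees of these polynomials define a symmetric Cartan matrix. The polynomials satisfy (2.1) with the scalars $\rho_{\pi k,\pi l}$. They also satisfy the hypotheses of Proposition 4.1; within $o$, this follows from (2.1) and $\rho_{i,\tau i}=1$.

**Step 2: the scalars.** For $k,l\in I'$, put $r'_{k,l}:=r_{\pi k,\pi l}$ unless $k=\bar a$ for some $a\in N$. In that case put
$$r'_{\bar a,\tau l}:=r_{\pi a,\pi l}/\rho_{\pi a,\pi l}.$$
Let $\chi_a(l):=r'_{\bar a,l}/r_{\pi\bar a,\pi l}$. Expanding the definitions gives
$$\chi_a(l)\chi_a(\tau l)=(\rho_{\pi a,\pi l}\,\rho_{\tau\pi a,\tau\pi l})^{-1}=1.\tag{5.1}$$
Hence $\rho'_{k,l}=\rho_{\pi k,\pi l}$. Condition (2.4) is inherited for colors in $o$, and holds by construction for the new colors.

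Let $X'$ be free on symbols $\alpha_l,\varpi_l$ $(l\in I')$, with $h_k(\varpi_l)=\delta_{k,l}$. Define $c'_k(\alpha_l):=r'_{k,l}t'_{k,l}$. Put $c'_k(\varpi_l):=-1$ if $k=l\in I'_{-1}$, and $1$ otherwise. Then (2.2) holds. Keep $\varsigma_i$ for $i\in o$. Choose a weight $\lambda'$ and scalars $\zeta'$ so that the relations for black bubbles in the rightmost region agree with those at $\lambda$. This defines a 2-category $\mathfrak C'$.

If $\mathfrak C=\mathfrak U^\imath$, then $\mathfrak C'$ is non-degenerate by Proposition 4.1.

If $\mathfrak C=\mathfrak V^\imath$, take $\mathfrak C'$ to be the divided 2-iquantum group, with all scalars equal to 1. Its parameters lift to a polynomial ring over $\mathbb Z$ with all $r'_{k,l}=1$. Indeed, for one pair in each $\tau$-orbit of pairs with non-constant polynomial, use $x^m+\sum_{n<m}w_nx^n+(-z)^m$ or $w+z-z'$, with indeterminates $w_n,w$. Define the polynomials for the other pairs by (2.1). Then Proposition 4.1, Lemma 3.3 and base change show that $\mathfrak C'$ is non-degenerate.

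**Step 3: the map.** Given an admissible diagram with red matching $N$, orient each red arc $a$ away from its left endpoint. Recolor its downward segments by $a$ and its upward segments by $\bar a$. Replace a red dot of new color $k$ by the scalar $y_k$.

By (5.1), $\chi_a$ extends to a character of the new iweight lattice, with $\alpha_l\mapsto\chi_a(l)$ and $\varpi_l\mapsto1$. Multiply each $\eta_{\bar a}$ by $\chi_a(\mu)$ and each $\epsilon_{\bar a}$ by $\chi_a(\mu)^{-1}$, where $\mu$ labels the region outside it. This preserves (R1), since $\chi_a(\bar a)=1$. It changes the scalar $r'_{\bar a,l}$ in (R2) back to $r_{\pi\bar a,\pi l}$.

Regard the result as an element of $\operatorname{Hom}_{\mathfrak C'}(\mathbb 1_{\lambda'},B_{\boldsymbol i'}\mathbb 1_{\lambda'})$, where $\boldsymbol i'$ is the recolored word, modulo the dots at the left endpoints of the red arcs. A red string now crosses no string from its own orbit. Its dots therefore slide to its endpoint and vanish in this quotient.

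This assignment respects the relations of $V^o_{\boldsymbol i,N}$. The terms that we omitted from (R3) and (R5) are absent in $\mathfrak C'$. Setting the new dots to zero turns each $Q'$ used in (R4)–(R6) into the corresponding $Q$. The weights and scalars in (R6) agree because $h_i(\alpha_k)=a_{i,\pi k}$ and $c'_i(\alpha_k)=c_i(\alpha_{\pi k})$ for $i\in o$.

Since $\mathfrak C'$ is non-degenerate, the quotient is free over $\Bbbk[y_a]$ and the bubbles, on the standard monomials without red dots. So the images of the standard monomials of $V^o_{\boldsymbol i,N}$ are independent over $\Lambda_{\rm black}$. Extending scalars to $\Lambda_{\rm red}$ completes the proof. ∎

### 5.2. A common ambient module

Let $P:=\Lambda[x_1,\dots,x_n]$. For a matching $M$ of $\boldsymbol i$, put
$$P_M:=P/(x_p+x_{p'}:(p,p')\in M).$$
This is a polynomial ring over $\Lambda$ with one variable $y_a$ for each arc.

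Let $S_M$ be the multiplicative set generated by the $x_p+x_{p'}$ with $p<p'$, $i_p=\tau i_{p'}$ and $(p,p')\notin M$. In $P_M$ these have the form $\pm y_a\pm y_b$ for distinct arcs $a,b$ in the same orbit, so they are non-zero-divisors. For a red matching $N$, define $S_N$ in the same way using only red positions. Set
$$W_{\boldsymbol i}:=\bigoplus_MS_M^{-1}P_M\,e_M,\qquad W^o_{\boldsymbol i}:=\bigoplus_NS_N^{-1}V^o_{\boldsymbol i,N},$$
where the $e_M$ are formal generators. Note that $W_{\boldsymbol i}$ does not depend on $o$.

**Lemma 5.2.** *There is a $P$-linear embedding $W^o_{\boldsymbol i}\hookrightarrow W_{\boldsymbol i}$. It sends $D_M$ to $e_M$ plus components indexed by matchings with the same red part and fewer black crossings. The quotient has a finite filtration with sections $S_M^{-1}P_M/S_N^{-1}P_M$, where $N$ is the red part of $M$.*

*Proof.* By Lemma 5.1, filtering by the number of black crossings gives $V^o_{\boldsymbol i}$ a filtration by $P$-submodules with one section $P_M$ for each $M$. If $M'\neq M$, some arc of $M'$ provides an element of $S_M$ which kills $P_{M'}$. Hence $S_M^{-1}V^o_{\boldsymbol i}$ is free of rank one over $S_M^{-1}P_M$, generated by $D_M$. Identify $D_M$ with $e_M$, and take the sum of these localization maps.

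The submodule generated by $D_M$ and the diagrams with the same red part and fewer black crossings has no other sections than the corresponding ones. This gives the triangularity. On the sections, our map is the inclusion $S_N^{-1}P_M\subseteq S_M^{-1}P_M$, which proves the rest. ∎

We next consider operators that attach a generator to the top of a diagram. The *site* of such an operator is the string, pair of adjacent strings, or gap where the generator is attached.

- An *$o$-operator* attaches a cap, crossing or fake bubble whose colors all lie in $o$. It acts on $V^o$ and commutes with red dots, so it acts on $W^o$.
- A *neutral operator* attaches a dot, a cup or a mixed crossing. It acts on $V^o$ for every $o$.

We also need the *rotation*
$$\varrho(D):=(\epsilon_{i_1}\otimes1)(1\otimes D\otimes1)\,\eta_{\tau i_1},$$
which carries the leftmost endpoint underneath the diagram to the far right. It changes the weight of the rightmost region. It permutes the dots cyclically, and acts on black bubbles in $\Lambda$ by the formula for sliding them across the last string. We make it act on $\Lambda_{\rm red}$ by the same formulas. Then $\varrho$ is a bijection on each $V^o$, semilinear over an isomorphism of the rings $P$ that is independent of $o$.

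**Lemma 5.3.** *Each neutral operator, and each of $\varrho^{\pm1}$, extends to an operator on $W$ which preserves every $W^o$ and does not depend on $o$.*

*Proof.* For dots this is clear. Any other such operator $Z$ is semilinear over $P$. It induces an injection $M\mapsto M'$ on matchings and carries $S_M$ into $S_{M'}$. By localization, it acts on $W^o$ and induces maps $e_M\mapsto g\,e_{M'}$. For a cup at positions $p,p+1$, the remaining components vanish because its image is killed by $x_p+x_{p+1}$.

The coefficient $g$ is found by straightening $ZD_M$. This takes isotopies, braid moves and the removal of at most one mixed bigon. The same sequence of moves works in every $V^o$, with the same coefficients, and the correction terms have no $M'$-component by Lemmas 5.1 and 5.2. So $g$ is independent of $o$. ∎

**Lemma 5.4.** *Mixed crossings and $\varrho^{\pm1}$ act injectively on $W$ and on each $W/W^o$.*

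*Proof.* Rotation is bijective on $W$ and on $W^o$. A mixed crossing followed by the reverse crossing is multiplication by $Q_{i,j}(x_p,x_{p+1})$. At least one of $i,j$ is red. So, in $P_M$, this polynomial has unit leading coefficient in the variable $y$ of some red arc.

Both $S_M^{-1}P_M$ and $S_M^{-1}P_M/S_N^{-1}P_M$ are localizations of modules of the form $Y[y]$. A polynomial in $y$ with unit leading coefficient acts injectively on these. Now apply Lemma 5.2. ∎

### 5.3. Gluing

**Lemma 5.5.** *Let $\boldsymbol i=\boldsymbol k\boldsymbol j$, where all letters of $\boldsymbol k$ lie in $o$ and no letter of $\boldsymbol j$ does. For $o'\ne o$,*
$$W^o_{\boldsymbol i}\cap W^{o'}_{\boldsymbol i}=V^o_{\boldsymbol k}\otimes_\Lambda W^{o'}_{\boldsymbol j}.$$
*An $o$-operator with site in $\boldsymbol k$ acts on the first factor, and an $o'$-operator with site in $\boldsymbol j$ acts on the second.*

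*Proof.* Every matching of $\boldsymbol i$ consists of a matching of $\boldsymbol k$ and a matching of $\boldsymbol j$. We may assume that both exist. By Lemma 5.1, placing diagrams side by side gives compatible identifications
$$W_{\boldsymbol i}=W_{\boldsymbol k}\otimes_\Lambda W_{\boldsymbol j},\qquad W^o_{\boldsymbol i}=V^o_{\boldsymbol k}\otimes_\Lambda W_{\boldsymbol j},\qquad W^{o'}_{\boldsymbol i}=W_{\boldsymbol k}\otimes_\Lambda W^{o'}_{\boldsymbol j},$$
under which the operators act as stated.

The quotient $Y:=W_{\boldsymbol k}/V^o_{\boldsymbol k}$ is flat over $\Lambda$. Indeed, its sections are $S_M^{-1}P_M/P_M$. Each is a direct limit of modules $P_M/(g)$ with $g\in S_M$, and these are free over $\Lambda$ because $g$ has lexicographic leading coefficient $\pm1$.

An element of the intersection has zero image in $Y\otimes W_{\boldsymbol j}$. By flatness it has zero image in $Y\otimes W^{o'}_{\boldsymbol j}$, so it comes from $V^o_{\boldsymbol k}\otimes W^{o'}_{\boldsymbol j}$. The reverse inclusion is clear. ∎

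Now define
$$L_{\boldsymbol i}:=\bigcap_oW^o_{\boldsymbol i}\subseteq W_{\boldsymbol i}.$$

**Proposition 5.6.** *The neutral operators and the $o$-operators, for all orbits $o$, preserve $L$. They make $B_{\boldsymbol i}\mathbb 1_\lambda\mapsto L_{\boldsymbol i}$ into a $\Lambda$-linear representation of the category $\mathfrak C\mathbb 1_\lambda$.*

*Proof.* Neutral operators preserve $L$ by Lemma 5.3.

**Sorting.** Let $T$ be an $o$-operator. Suppose also that $T'$ is an $o'$-operator, with $o'\neq o$, whose site is disjoint from that of $T$ and lies to its right. Perform the following moves.

1. Rotate the strings to the right of the site of $T'$ round to the far left.
2. Use mixed crossings to move the strings colored by $o$ next to the site of $T$, from both sides, so that they form a single block containing that site.
3. Rotate the strings to the left of this block round to the far right.

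If only $T$ is given, omit the first move. Let $\Pi$ be the composite. It produces a word $\boldsymbol k\boldsymbol j$ as in Lemma 5.5.

No move involves a string belonging to either site, or takes a string through a site. Hence $\Pi T=T\Pi$ on $W^o$ and $\Pi T'=T'\Pi$ on $W^{o'}$, where $\Pi$ also denotes the same moves performed after the operator.

**Stability.** Let $f\in L$ and $o'\ne o$. Then $\Pi f\in L$, so Lemma 5.5 gives
$$\Pi Tf=T\Pi f\in W^{o'}.$$
By Lemma 5.4, $Tf\in W^{o'}$. Also $Tf\in W^o$, so $T$ preserves $L$.

**The interchange law.** For two operators which are each neutral or an $o$-operator, the law already holds in $W^o$. The remaining case is a pair $T,T'$ as above. By Lemma 5.5, these commute on $\Pi f$, so
$$\Pi TT'f=TT'\Pi f=T'T\Pi f=\Pi T'Tf.$$
Since $\Pi$ is injective, $TT'f=T'Tf$.

**The relations.** In any one instance of (R1)–(R6), all the non-neutral generators belong to a single orbit $o$. For (R5), this is because at most one orbit can be repeated among three colors. That instance holds in $V^o$ with no terms omitted, hence in $L\subseteq W^o$.

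Finally, a generator of $\Lambda$ with color in $o$ acts in $W^o$ by the corresponding bubble. So the representation is $\Lambda$-linear. ∎

**Theorem 5.7.** *Every 2-iquantum group $\mathfrak U^\imath$ is non-degenerate. So is every divided 2-iquantum group $\mathfrak V^\imath$ from Example 3.2.*

*Proof.* Let $\operatorname{cr}(M)$ be the number of pure crossings in $D_M$, and let $1\in L_\varnothing=\Lambda$. We claim that $D_M\cdot1$ is a unit multiple of $e_M$ plus components $M'$ with $\operatorname{cr}(M')<\operatorname{cr}(M)$.

Build $D_M$ one generator at a time; each intermediate diagram is reduced. A cup or mixed crossing preserves the claim by Lemma 5.3. Suppose that the next generator is a crossing in the orbit $o$, and that the claim holds for the current vector $f$ and matching $M_0$. By Lemma 5.2, $f\in W^o$ is a unit multiple of $D_{M_0}$ plus a combination of standard monomials with smaller $\operatorname{cr}$, with red denominators allowed. The new crossing raises $\operatorname{cr}$ by one on the first term, and by at most one on the others, by Lemma 5.1. The claim follows.

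Now suppose that $\sum_Mg_MD_M=0$ in $\mathfrak C$, where the $g_M$ are polynomials over $\Lambda$ in the dots at the left endpoints, not all zero. Choose $M$ with $g_M\neq0$ and $\operatorname{cr}(M)$ maximal. Apply the relation to $1$ and take the $M$-component. This gives $g_M=0$ in $S_M^{-1}P_M$. Since $P_M$ embeds in this localization, we have a contradiction. ∎

## 6. Identification of the Grothendieck ring

We now restore the gradings. Write $K_0(\mathfrak C)$ for the split Grothendieck ring of the 2-category obtained from $\mathfrak C$ by adjoining grading shifts, keeping the 2-morphisms of degree zero, and taking additive Karoubi envelopes. Recall that $\dot{\mathrm U}^\imath_{\mathbb Z}$ is the $\mathbb Z[q,q^{-1}]$-form generated by the divided and idivided powers $b_i^{(n)}1_\lambda$.

The isomorphism in the next theorem is proved in [BWW, Th. 6.18] under the assumption of non-degeneracy, which Theorem 5.7 supplies.

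**Theorem 6.1.** *Let $\mathfrak U^\imath$ be any graded 2-iquantum group whose ground ring is a field in degree zero. There is an isomorphism $\dot{\mathrm U}^\imath_{\mathbb Z}\cong K_0(\mathfrak U^\imath)$ taking $b_i1_\lambda$ to $[B_i\mathbb 1_\lambda]$.*

The formula for graded ranks [BWW, Th. 5.17] and the classification of indecomposables [BWW, Th. 6.5] become unconditional in the same way.

For $\mathfrak V^\imath$, we use three facts that need no parity condition. Let $\mathbf f$ be Lusztig's algebra with generators $\theta_i$, and let $\mathbf f_{\le l}$ be the span of its monomials of length at most $l$.

**(a)** The Bao–Wang form $(\cdot,\cdot)^\imath$ on $\dot{\mathrm U}^\imath$ is non-degenerate [BW]. The bar conjugate of $(b_{\boldsymbol i}1_\lambda,b_{\boldsymbol j}1_\lambda)^\imath$ is the generating function, by degree, of the dotted reduced diagrams $B_{\boldsymbol j}\mathbb 1_\lambda\Rightarrow B_{\boldsymbol i}\mathbb 1_\lambda$ [BWW, Th. 5.13].

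**(b)** There is a linear isomorphism $\dot{\mathrm U}^\imath1_\lambda\to\mathbf f$ sending $b_{\boldsymbol i}1_\lambda$ to $\theta_{\boldsymbol i}$ plus shorter monomials [BWW, Th. 5.12].

**(c)** Over any field, the Grothendieck group of graded projective modules over the quiver Hecke algebras is $\mathbf f_{\mathbb Z}$. The divided power idempotents correspond to the monomials in divided powers [KL1, KL2, Rou]; see also [BWW, §6.2].

**Theorem 6.2.** *Let $\dot{\mathrm U}^\imath$ be any quasi-split iquantum group with $I$ finite, and let $\Bbbk$ be any field of characteristic 2. For $\mathfrak V^\imath$ as in Example 3.2, there is an isomorphism $\dot{\mathrm U}^\imath_{\mathbb Z}\cong K_0(\mathfrak V^\imath)$ taking $b_i1_\lambda$ to $[B_i\mathbb 1_\lambda]$.*

*Proof.* **Step 1: a filtration.** The 2-morphism spaces are finite-dimensional in each degree and bounded below. So the Krull–Schmidt property holds, and $K_0$ is free over $\mathbb Z[q,q^{-1}]$. Fix $\lambda$, and let $K_{\le l}$ be spanned by the summands of the $B_{\boldsymbol i}\mathbb 1_\lambda$ with $\boldsymbol i$ of length at most $l$.

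Choose the basis diagrams of Theorem 5.7 to consist of caps, then a permutation, then cups, as in [BWW, §6.2]. A morphism that factors through a word of length $l'$ is a combination of basis diagrams with at most $l'$ propagating strings. This follows by expanding both factors in the basis and using induction on $l'$.

Consider the endomorphism algebra of the sum of all words of length $l$, modulo the morphisms that factor through shorter words. By the previous paragraph, it has a $\Lambda$-basis of dotted permutation diagrams. By (R3)–(R5), it is therefore the quiver Hecke algebra on $l$ strings tensored with $\Lambda$. The algebra $\Lambda$ is positively graded with $\Lambda_0=\Bbbk$. Lifting idempotents and using (c), we find that
$$K_{\le l}/K_{\le l-1}\ \cong\ \text{the length }l\text{ part of }\mathbf f_{\mathbb Z},\qquad [B_{\boldsymbol i}\mathbb 1_\lambda]\mapsto\theta_{\boldsymbol i}.\tag{6.1}$$

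**Step 2: the isomorphism over $\mathbb Q(q)$.** By (6.1), the classes of words span $K_{\le l}\otimes\mathbb Q(q)$, and this space has dimension $\dim\mathbf f_{\le l}$.

Suppose that $\sum_{\boldsymbol i}n_{\boldsymbol i}(q)[B_{\boldsymbol i}\mathbb 1_\lambda]=0$. Take graded ranks of $\operatorname{Hom}(B_{\boldsymbol j}\mathbb 1_\lambda,-)$ for all $\boldsymbol j$. By Theorem 5.7 and (a), we get $\sum\overline{n_{\boldsymbol i}}\,b_{\boldsymbol i}1_\lambda=0$. Applying the bar involution gives $\sum n_{\boldsymbol i}b_{\boldsymbol i}1_\lambda=0$.

So $[B_{\boldsymbol i}\mathbb 1_\lambda]\mapsto b_{\boldsymbol i}1_\lambda$ defines a surjective algebra homomorphism $K_0(\mathfrak V^\imath)\otimes\mathbb Q(q)\to\dot{\mathrm U}^\imath$. By (b), the image of $K_{\le l}\otimes\mathbb Q(q)$ has dimension $\dim\mathbf f_{\le l}$. Hence the homomorphism is an isomorphism. The argument also shows that the class of an object is determined by the graded dimensions of the spaces of morphisms to it from the words.

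**Step 3: divided powers.** Let $e_n:=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\psi_{w_0}\in\operatorname{End}(B_i^n\mathbb 1_\lambda)$, where $w_0$ is the longest permutation. We claim that $e_n$ is idempotent, and that its image $B_i^{(n)}\mathbb 1_\lambda$, with the usual grading shift, has class $b_i^{(n)}1_\lambda$. For $i\neq\tau i$ this is the standard property of the nil-Hecke algebra.

For $i=\tau i$, consider the divided 2-iquantum group over $\mathbb Z$ for the diagram with the single node $i$. It is non-degenerate by Proposition 4.1 and Lemma 3.3, so it embeds in its base change to $\mathbb C$. There the claim holds by [BWW2]; see [BWW, Lem. 6.1]. Thus $e_n$ is idempotent over $\mathbb Z$.

The group $e_n\operatorname{Hom}(B_i^k\mathbb 1_\lambda,B_i^n\mathbb 1_\lambda)$ is then a summand of a graded free abelian group. So it has the same graded dimension over $\Bbbk$ as over $\mathbb C$. By Step 2, the claim holds over $\Bbbk$ in rank one. The evident graded functor from the rank one category to $\mathfrak V^\imath\mathbb 1_\lambda$ gives the claim in general.

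**Step 4: integral forms.** Under (6.1), products of the $B_i^{(n)}$ map to products of the $\theta_i^{(n)}$, and these span $\mathbf f_{\mathbb Z}$. By induction on $l$, the classes of these products span $K_0(\mathfrak V^\imath)$ over $\mathbb Z[q,q^{-1}]$. Their images in $\dot{\mathrm U}^\imath$ are the products of the $b_i^{(n)}$, which span $\dot{\mathrm U}^\imath_{\mathbb Z}$. So the isomorphism of Step 2 restricts to the required one. ∎
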